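# The Square Root Law for Non-Coherent Fading Channels and Its Failure Beyond Rayleigh Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covert communication is studied over non-coherent channels with arbitrary fading laws and any fixed coherence time, under both a relative entropy and a variational distance constraint. It is shown that the square root law holds if and only if the warden's fading is sub-Gaussian, and the covert capacity is characterized for every pair of fading laws. For regular heavier tails, the law that takes its place is determined. Over $n$ channel uses, the optimal number of nats is of order $\sqrt n/\log n$ for double-Rayleigh fading and $\sqrt n\,e^{-\Theta(\sqrt{\log n})}$ for log-normal fading. For power-law fading it is a smaller power of $n$, or only a power of $\log n$. Exact constants are obtained in all but one of these regimes.

## I. Introduction

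A transmitter hiding from a warden can deliver on the order of $\sqrt n$ nats in $n$ uses of a Gaussian channel, and no more [1]. The constant in this *square root law* is called the covert capacity. It is known for discrete and Gaussian channels when covertness is measured by relative entropy [2], [3]. It is also known for binary-input and Gaussian channels under variational distance [4], [5], and has been bounded for general additive noise [6].

The optimal Gaussian schemes spread a vanishing power over all symbols and require a phase reference, which a covert receiver may be unable to acquire. Tahmasbi, Savard and Bloch [7] therefore studied fast Rayleigh fading without channel state information. They found that the square root law survives, with sparse pulses of bounded amplitude. Later work has asked whether block fading by itself alters the scaling [8], and has established the law for quasi-static multi-antenna channels with a bounded warden's gain [9]. These results suggest that the loss of coherence only costs a constant factor. They leave open whether this is so for the other fading laws used to model wireless links.

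We show that it is not, and that Rayleigh fading lies on the boundary of the region in which it is. The square root law holds exactly when the warden's fading is sub-Gaussian (Theorem III.1). It thus fails for cascaded, log-normal and Fisher–Snedecor fading, whatever the fixed coherence time. We then determine the optimal throughput for such tails (Theorems III.2 and III.3).

The failure comes from a conflict between two requirements. A non-coherent receiver extracts only about $x^2$ nats from a pulse of small energy $x$, so pulses should be strong. Under heavy-tailed fading, however, a few strong pulses reach the warden above every noise sample. The pulse energy must therefore vanish with $n$, and the throughput falls below $\sqrt n$.

The warden's task is related to the detection of sparse mixtures [10]–[13], from which we borrow the truncated second moment method. Detection boundaries for heavy-tailed signals were computed in [12], [13], and the constant $\gamma_\beta$ below corresponds to such a boundary at sparsity exponent $1/2$. Li and Fithian [13] also prove the optimality of the maximum test in the sparse regime and suggest combining it with an energy test. Here the transmitter chooses the mixture, the converse must cover every codebook, and the optimum lies where both tests are active. As in [1], [4], our converse for variational distance confronts the codewords with an explicit detector.

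Section II sets the notation. Section III describes the model and states the results, and Section IV proves them. Technical lemmas are collected in the appendices.

## II. Notation and Conventions

Logarithms are natural and $\ell=\log n$. We write $Qf=\int f\,dQ$, $\mathbb E[X;A]=\mathbb E[X\mathbf 1_A]$ and $(T)_j=T(T+1)\cdots(T+j-1)$. Relative entropy is $\mathbb D$, variational distance is $\mathbb V(P,Q)=\sup_A|P(A)-Q(A)|$, and $\Phi$ is the standard normal distribution function. A positive function $R$ is *regularly varying with index $\beta$* if $R(yt)/R(t)\to y^\beta$ as $t\to\infty$ for all $y>0$. The letter $c$ denotes positive constants independent of $n$.

## III. System Model and Main Results

The $n=mT$ channel uses form $m$ blocks of fixed length $T\ge1$. The input $\mathbf X_i\in\mathbb C^T$ produces
$$\mathbf Y_i=H_i\mathbf X_i+\mathbf N_i,\qquad \mathbf Z_i=G_i\mathbf X_i+\mathbf N_i'$$
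at the receiver and at the warden. The noises are standard complex Gaussian vectors. The coefficients $H_i$ and $G_i$ are copies of circularly symmetric variables $H$ and $G$ whose magnitudes have arbitrary laws. All these variables are independent, and no party observes the fading. We set $U=|G|^2$ and assume
$$\mathbb E|H|^2=\theta\in(0,\infty),\qquad \mathbb EU=1,\qquad \mathbb P(U=0)=0 .$$
The model of [7] is the case of $T=1$ and Gaussian $H,G$.

For an input block of energy $x=\|\mathbf X_i\|^2$, let $Q_x$ be the law of $Z_i=\|\mathbf Z_i\|^2$. Let $P_x$ be the law of $|\sqrt xH+N|^2$, where $N$ is a standard complex Gaussian scalar, and put $J(x)=\mathbb D(P_x\|P_0)$. By circular symmetry, $J(x)$ is also the relative entropy between the laws of $\mathbf Y_i$ with this input and with no input.

A code carries a uniform message $W$ with $M_n$ values. As in [7], the legitimate users share a secret key with an arbitrary distribution. A sequence of codes is *admissible* for the metric $\star\in\{D,V\}$ if two conditions hold. Its average error probability vanishes, and the law $\widehat Q$ of the warden's observations and the law $\widehat Q_0$ of pure noise satisfy
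$$\limsup \mathbb D(\widehat Q\|\widehat Q_0)\le\delta\quad(\star=D,\ \delta>0),\qquad \limsup\mathbb V(\widehat Q,\widehat Q_0)\le\delta\quad(\star=V,\ 0<\delta<1).$$
We write $\log M^*_\star\sim\Upsilon_n$ if the suprema over admissible sequences of $\liminf\log M_n/\Upsilon_n$ and of $\limsup\log M_n/\Upsilon_n$ both equal one. The symbols $\Theta$ and $o$ are read in the same way. Let
$$d_D=\sqrt{2\delta},\qquad d_V=2\Phi^{-1}\big(\tfrac{1+\delta}{2}\big).$$

**Theorem III.1.** *For probability measures $\nu$ with compact support in $(0,\infty)$, define*
$$\sigma(\nu)^2=\sum_{j\ge1}\frac{T}{j!\,(T)_j}\Big(\mathbb E[U^j]\int x^j\,d\nu\Big)^2\in(0,\infty],\qquad C=\sup_\nu\frac{\int J\,d\nu}{\sigma(\nu)} .$$
*For both metrics, $\log M_\star^*\sim C d_\star\sqrt n$ if $C>0$, and $\log M^*_\star=o(\sqrt n)$ if $C=0$. Moreover, $C>0$ if and only if $\mathbb E\,e^{c|G|^2}<\infty$ for some $c>0$.*

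To describe what happens when $C=0$, let
$$\bar F(t)=\mathbb P(U>t),\qquad \pi(t)=\mathbb E(U-t)_+,\qquad \psi_D(t)=\pi(t),\qquad\psi_V(t)=t\bar F(t)/\ell .$$
We consider continuous, positive tails $\bar F$ with the following two properties.

- **(T1)** For some $\kappa\in(2,\infty]$, $\bar F(yt)/\bar F(t)\to y^{-\kappa}$ as $t\to\infty$ for all $y>1$.
- **(T2)** $-\log\bar F$ is regularly varying with index $\beta\in[0,1)$.

If $\kappa<\infty$ then $\beta=0$, and if $\beta>0$ then $\kappa=\infty$. Define $\gamma_0=1$ and, for $\beta>0$,
$$\gamma_\beta=\min_{1-1/\sqrt2<w\le1}\ \frac{w^2}{\big(1-2(1-w)^2\big)^{1/\beta}}\le 1 .$$

**Theorem III.2.** *Assume (T1), (T2) and $\mathbb E|H|^4<\infty$. Let $t_n$ be the largest solution of $\psi_\star(t)=n^{-1/2}$.*

1. *If $\kappa=\infty$, then for both metrics*
$$\log M^*_\star\sim\frac{\theta^2}{2}\,\gamma_\beta\, d_\star\,\frac{\sqrt n\log n}{t_n}.$$
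2. *If $\kappa<\infty$, then*
$$\log M^*_D\sim\frac{\theta^2}{2}K_\kappa(\delta)\frac{\sqrt n\log n}{t_n},\qquad \log M^*_V=\Theta\Big(\frac{\sqrt n\log n}{t_n}\Big),$$
*where*
$$K_\kappa(\delta)=\max_{d,u\ge0}\Big\{du:\tfrac{d^2}{2}+du^{\kappa-1}\le\delta\Big\}=(2\delta/\kappa)^{\frac{\kappa}{2\kappa-2}}(\kappa-2)^{\frac{\kappa-2}{2\kappa-2}} .$$

**Theorem III.3.** *Assume $\bar F(t)\sim At^{-\kappa}$ with $A>0$ and $1<\kappa\le2$, and $\mathbb E|H|^4<\infty$. Then $\Xi=\sup_{x>0}J(x)/x^\kappa$ is finite and positive, and*
$$\log M^*_D\sim\frac{(\kappa-1)\,\Xi\,\delta}{A}(\log n)^{\kappa-1},\qquad \log M_V^*\sim\frac{\Xi}{A}\log\frac1{1-\delta}\,(\log n)^{\kappa}.$$

Solving for $t_n$ gives the following table.

| Warden's fading | Optimal number of nats |
|---|---|
| Rayleigh, Rice, Nakagami, bounded | $Cd_\star\sqrt n$ |
| $-\log\bar F(t)\sim\lambda t^\beta$, $0<\beta<1$ | $\frac{\theta^2}{2}\gamma_\beta(2\lambda)^{1/\beta}d_\star\sqrt n\,(\log n)^{1-1/\beta}$ |
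| Double Rayleigh ($\lambda=2$, $\beta=\frac12$) | $(3+2\sqrt2)\,\theta^2d_\star\sqrt n/\log n$ |
| $\log U\sim\mathcal N(-s^2/2,s^2)$ | $\frac{\theta^2}{2}e^{-s^2/2}d_\star\sqrt n\,(\log n)\,e^{-s\sqrt{\log n}}$ |
| $\bar F(t)\sim At^{-\kappa}$, $\kappa>2$ | order $n^{\frac{\kappa-2}{2\kappa-2}}\log n$ for $D$, and $n^{\frac{\kappa-2}{2\kappa-2}}(\log n)^{\frac{\kappa}{\kappa-1}}$ for $V$ |
| $\bar F(t)\sim At^{-\kappa}$, $1<\kappa\le2$ | order $(\log n)^{\kappa-1}$ for $D$, and $(\log n)^\kappa$ for $V$ |

We make three comments. First, the failure of the square root law is not an artifact of relative entropy, since it persists under variational distance. For power-law tails, the choice of metric even changes the order of the throughput. The constant in Theorem III.2 does not depend on $T$, and it depends on $H$ only through $\theta$.

Second, the failure is caused by non-coherence. If $T=1$ and $\mathbb E|G|^4<\infty$, Lemma B.2 applied to $G$ shows that sending energy $\sqrt{2\delta/n}$ with a random phase in every symbol is covert. A receiver that knows the $H_i$ decodes order $\sqrt n$ nats from such a signal. Receiver side information is therefore worth an unbounded factor, although without a warden it has no first-order value at low power [14].

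Third, for the channel of [7] we have $\sigma(\nu)^2=\iint\frac{xy}{1-xy}\,d\nu\,d\nu$ for $\nu$ supported in $(0,1)$, and $\sqrt2C$ is the covert capacity found there. In Theorem III.2 with $\kappa=\infty$, the optimal pulse energy is $\gamma_\beta\ell/t_n$. Formally substituting the Rayleigh values $\beta=1$, $\gamma_1=\frac12$ and $t_n=\ell/2$ returns the amplitude bound $1$ of [7].

## IV. Proof of Theorems III.1–III.3

Let $\Gamma_s$ be the law of $Z=\|\mathbf w+\mathbf N\|^2$, where $\|\mathbf w\|^2=s$ and $\mathbf N$ is standard Gaussian in $\mathbb C^T$. Put $\lambda_s=d\Gamma_s/d\Gamma_0$. Then $Q_0=\Gamma_0$ has mean and variance $T$, and $L_x=dQ_x/dQ_0=\mathbb E\lambda_{xU}$. Norms of functions are taken in $L^2(Q_0)$. We drop the index of $\psi_\star$ and write $b_n=\ell/t_n$.

### A. Achievability proof

We use *$(\alpha,\nu)$-signaling*. Each block is zero with probability $1-\alpha$. Otherwise it is a *pulse*, with energy drawn from $\nu$ and a uniformly distributed direction. The expected number of pulses is $k=m\alpha$. Step one proves reliability, and the remaining steps find how many pulses can be hidden.

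#### 1) Step one: a random coding argument

**Lemma IV.1.** *Let $\alpha\to0$. Suppose that either (i) $\nu$ is fixed with compact support in $(0,\infty)$, or (ii) $\mathbb E|H|^4<\infty$ and $\nu$ is a point mass at $a\to0$. Put $\bar J=\int J\,d\nu$ and assume $k\bar J\to\infty$. For every $\epsilon\in(0,\frac13)$ there are codes with vanishing error probability and $\log M_n\sim(1-3\epsilon)k\bar J$. Under these codes the warden's blocks are i.i.d., with likelihood ratio $1+v(Z_i)$, where $v=\alpha\int(L_x-1)\,d\nu$.*

*Proof.* The key is a codebook with independent blocks drawn by $(\alpha,\nu)$-signaling, which gives the stated law at the warden.

We first construct scores $\iota_x$ and a constant $K'$ such that, for large $n$, all $x\in\operatorname{supp}\nu$ and all $x'\le\max\operatorname{supp}\nu$,
$$P_0e^{\iota_x}\le1,\qquad \int P_x\iota_x\,d\nu\ge(1-\epsilon)\bar J,\qquad\int P_x\iota_x^2\,d\nu\le K'\bar J,\qquad P_{x'}e^{\iota_x}\le1+K'\bar J. \tag{1}$$
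In case (i), take $\iota_x=\min\{\log (dP_x/dP_0),K\}$. It is at least $-\theta x$ by Lemma B.1(a) and Jensen's inequality. Monotone convergence gives (1) for large $K$.

In case (ii), let $f(y)=\min(y,K)-P_0\min(y,K)$ and $\iota_a=\theta af-\log P_0e^{\theta af}$. Lemma B.1 with $T=1$ gives $|\Gamma_sf|\le s$ and $\Gamma_sf=s\operatorname{Cov}_{P_0}(y,f)+O(s^2)$ as $s\to0$. By dominated convergence,
$$P_a\iota_a=\theta^2a^2\big(\operatorname{Cov}_{P_0}(y,f)-\tfrac12\operatorname{Var}_{P_0}f+o(1)\big).$$
The covariance and the variance tend to one as $K\to\infty$, and $\bar J\sim\theta^2a^2/2$ by Lemma B.2. This proves the second condition in (1). The third holds since $\iota_a=O(a)$. The fourth holds by Lemma B.1(a), since $e^{\iota_a}$ is nondecreasing and $O(a)$-Lipschitz.

A codeword with energies $x_i$ and directions $\mathbf u_i$ receives the score $\sum_{i:x_i>0}\iota_{x_i}(|\langle\mathbf u_i,\mathbf Y_i\rangle|^2)$. The decoder looks for a unique score above $(1-2\epsilon)k\bar J$. The score of the true codeword has mean at least $(1-\epsilon)k\bar J$ and variance at most $K'k\bar J$. It therefore passes with probability tending to one.

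A pulse of another codeword sees the law $P_0$, unless it coincides with a true pulse, in which case it sees some $P_{x'}$. The exponential of a false score thus has mean at most $(1+\alpha^2K'\bar J)^m=e^{o(k\bar J)}$. Markov's inequality and the union bound finish the proof. ∎

#### 2) Step two: achievability in Theorem III.1

Let $g=\int(L_x-1)\,d\nu$. Lemma B.1(b) and Tonelli's theorem give
$$T\|g\|^2=\sigma(\nu)^2. \tag{2}$$
Suppose $\sigma(\nu)<\infty$ and take $\alpha=d_\star/(\sqrt m\|g\|)$. Then $\sqrt m\,v$ is a fixed function of norm $d_\star$. By (A1), the relative entropy is at most $d_\star^2/2+o(1)$. By (A3), the variational distance tends to $2\Phi(d_\star/2)-1$. Each constraint is thus met with its own $d_\star$. Lemma IV.1 applies with $k\bar J=d_\star\sqrt n\int J\,d\nu/\sigma(\nu)$.

It remains to decide when $C>0$. Since $J(x)>0$ for $x>0$, this happens exactly when some $\sigma(\nu)$ is finite. Equivalently, $\sigma$ is finite at some point mass. Because $j!\le(T)_j\le j!\,(j+1)^{T-1}$, this means that $\mathbb EU^j\le c^jj!$ for some $c$ and all $j$, which is the sub-Gaussian condition.

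#### 3) Step three: the contribution of large observations

For heavy tails $\|g\|=\infty$, so we treat observations above a threshold separately. Let $S$ be the random signal energy that one pulse delivers to the warden. Put $L=\mathbb E\lambda_S$ and $v=\alpha(L-1)$. Fix $0<\epsilon<\eta<\frac13$, let $\tau=(1-\epsilon)\ell$ and $s^*=(1-\eta)^2\ell$, and define
$$r_n=k\,\mathbb E\big[e^{-(\sqrt{\tau-1}-\sqrt S)^2};S\le s^*\big],\qquad p_n=k\,\mathbb P(S>s^*),\qquad q_n=k\,\mathbb E\big(S-(1-3\eta)\ell\big)_+ .$$

**Lemma IV.2.** *Suppose $k\le n^{1-2\epsilon}$ and $r_n\le n^{-c}$. Then*
$$mQ_0[|v|;Z>\tau]\le p_n+o(1). \tag{3}$$
*If also $q_n=O(1)$, then*
$$\mathbb D(\widehat Q\|\widehat Q_0)\le\frac{m\|v\mathbf 1_{Z\le\tau}\|^2}{2(1-\alpha)}+(1+\eta)q_n+o(1). \tag{4}$$

*Proof.* The gamma tail gives $kQ_0(Z>\tau)\to0$. Let $Z$ now be the observation of a pulse, so that $\sqrt Z\le\sqrt S+\|\mathbf N\|$. For $S\le s^*$, the event $Z>\tau-1$ forces $\|\mathbf N\|>\sqrt{\tau-1}-\sqrt S>0$. Integrating the gamma tail,
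$$k\,\mathbb E[(Z-\tau+1)_+;S\le s^*]=O(\ell^Tr_n)=o(1). \tag{5}$$
Since $|v|\le\alpha(L+1)$, this proves (3).

For (4), write the relative entropy as $mQ_0\varphi(v)$ and use (A1). The region $Z\le\tau$ gives the first term. The region $\{Z>\tau,\ v<0\}$ contributes at most $kQ_0(Z>\tau)=o(1)$.

On the remaining region, $\varphi(v)\le\alpha L\log(1+\alpha L)$. We have $p_n\le q_n/(\eta\ell)=o(1)$. Lemma B.1(c) therefore gives, for $z>\tau$ and large $n$,
$$\alpha L(z)\le e^z(r_n+p_n)/m\le e^{z-\tau}.$$
Hence this region contributes at most $k\,\mathbb E(Z-\tau+1)_+$.

By (5), only $S>s^*$ matters in the last expectation. There, $\mathbb E[|Z-S|\mid S]\le2\sqrt S+T\le\eta S$ for large $n$. Both $s^*$ and $\tau-1$ exceed $(1-2\eta)\ell$, so
$$\mathbb E[(Z-\tau+1)_+\mid S]\le S-(1-2\eta)\ell+\eta S\le(1+\eta)\big(S-(1-3\eta)\ell\big).$$
This proves (4). ∎

#### 4) Step four: achievability in Theorem III.2

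Fix $d,u>0$, with $u<\gamma_\beta$ if $\kappa=\infty$. Use pulses of energy $a=ub_n$ and take $k=d\sqrt n/a$, so that $S=aU$. By Lemma C.1(c), $a\to0$ and $k\le n^{1-c_0}$ for some $c_0\in(0,1)$. Lemmas IV.1 and B.2 give the throughput
$$kJ(a)\sim\tfrac{\theta^2}{2}\,du\,\sqrt n\,b_n\to\infty, \tag{6}$$
up to a factor arbitrarily close to one. To establish covertness, set
$$E_u(w)=\tfrac12(w^2/u)^\beta+(1-w)^2 .$$
Then $E_u(w)>\frac12$ on $(0,1)$. This is immediate for $\beta=0$, and follows from $u<\gamma_\beta$ for $\beta>0$.

**Claim 1.** *For each $\eta$, if $\epsilon$ is small enough, then $r_n\le n^{-c}$.*

Put $w=\sqrt{S/\ell}$. For large $n$ we have $r_n\le n^{2\epsilon}k\,\mathbb E[n^{-(1-w)^2};w\le1-\eta]$. It suffices to bound $k$ times this expectation by a negative power of $n$ that does not depend on $\epsilon$.

The range $w\le c_0/4$ contributes at most $n^{-c_0/2}$. Cover $[c_0/4,1-\eta]$ by finitely many intervals $[w_j,w_j+\zeta]$. By Lemma C.1(d), the $j$-th interval contributes at most
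$$k\bar F(w_j^2t_n/u)\,n^{-(1-w_j)^2+2\zeta}=n^{1/2-E_u(w_j)+2\zeta+o(1)}.$$
Since $E_u-\frac12$ has a positive minimum on this compact range, a small $\zeta$ proves the claim.

**Claim 2.** *With $e_1(z)=(z-T)/T$, we have $\sqrt m\,v\mathbf 1_{Z\le\tau}\to d\sqrt T e_1$ in $L^2(Q_0)$. The limit has norm $d$.*

Let $\rho_\tau$ be the function defined in Lemma B.1(d). Using part (b) of that lemma for $s\le1$ and part (d) for $s>1$,
$$\|(\lambda_s-1-se_1)\mathbf 1_{Z\le\tau}\|\le3s\min(s,1)\,e^{\rho_\tau(s)} .$$
Let $\widetilde{\mathbb P}$ be the size-biased law, under which $U$ has tail $\tilde\pi(t)=\mathbb E[U;U>t]$. Minkowski's inequality gives
$$\|(L-1-ae_1)\mathbf 1_{Z\le\tau}\|\le3a\,\widetilde{\mathbb E}\big[\min(aU,1)\,e^{\rho_\tau(aU)}\big].$$
Since $\sqrt m\,\alpha a=d\sqrt T$, it suffices to show that the last expectation vanishes. As $a\to0$, this follows if $e^{\rho_\tau(aU)}$ is uniformly integrable under $\widetilde{\mathbb P}$. We shall prove that
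$$-\log\tilde\pi(s/a)\ge(1+c)\rho_\tau(s)\qquad(1\le s\le\tau). \tag{7}$$
The function $\rho_\tau$ increases continuously on $[0,\tau]$ and is constant afterwards. Thus (7) implies $\widetilde{\mathbb P}(\rho_\tau(aU)>y)\le e^{-(1+c)y}$ for all $y\ge1$, which gives uniform integrability.

Write $s=w^2\ell$, so that $s/a=(w^2/u)t_n\ge1/a\to\infty$. Choose $\beta'\in(\beta,1)$. By Potter's bound (A5) and Lemma C.1(d), the left side of (7) is at least $\frac15(w^2/u)^{\beta'}\ell$ when $w^2\le u$. This exceeds $2s\ge2\rho_\tau(s)$ for all $w$ below some fixed $w_0>0$.

On $[w_0,1]$, the left side is $(\frac12(w^2/u)^\beta+o(1))\ell$ uniformly. If $\beta=0$, then (7) follows from $\rho_\tau\le(1-\epsilon)\ell/2$. If $\beta>0$, it follows from $u<\gamma_\beta$ and
$$\rho_\tau(w^2\ell)\le\ell\rho_1(w^2)\le\tfrac{\ell}{2}(w^2/\gamma_\beta)^\beta .$$
For $w\ge\frac12$, the last inequality is the definition of $\gamma_\beta$. For $w<\frac12$, it follows from the case $w=\frac12$, since $\rho_1(w^2)=w^2$ and $\beta<1$. This proves Claim 2.

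It remains to evaluate $q_n$ for the metric $D$ and $p_n$ for the metric $V$:
$$q_n=d\sqrt n\,\psi_D\Big(\frac{(1-3\eta)t_n}{u}\Big),\qquad p_n=\frac{d\sqrt n}{(1-\eta)^{2}}\,\psi_V\Big(\frac{(1-\eta)^2t_n}{u}\Big).$$

If $\kappa=\infty$, choose $\eta$ with $1-3\eta>u$. By Lemma C.1(a), the relevant quantity tends to zero. Then (4) bounds the relative entropy by $d^2/2+o(1)$, while (3) and (A3) give $\mathbb V\to2\Phi(d/2)-1$. Taking $d=d_\star$ and $u\uparrow\gamma_\beta$ in (6) proves achievability in part 1.

If $\kappa<\infty$, the relevant quantity tends to $(1+O(\eta))du^{\kappa-1}$. By (4), every pair with $d^2/2+du^{\kappa-1}<\delta$ is admissible for $D$. By (3) and (A2),
$$\limsup\mathbb V^2\le d^2+(1+O(\eta))du^{\kappa-1},$$
so sufficiently small fixed $d,u$ are admissible for $V$. This proves achievability in part 2.

#### 5) Step five: achievability in Theorem III.3

Lemma B.2 shows that $0<\Xi<\infty$. Put $\Lambda_D=\delta$ and $\Lambda_V=-\log(1-\delta)$. The theorem asserts that $\log M_\star^*\sim\Lambda_\star\Xi/\psi(\ell)$.

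Fix $a>0$ and $\Lambda<\Lambda_\star$. Use pulses of energy $a$ with $k=\Lambda/(a^\kappa\psi(\ell))$, which diverges and is $O(\ell^\kappa)$. Then $r_n\le kn^{-(\eta-\epsilon)^2}$. Lemma B.1(d) gives $m\|v\mathbf 1_{Z\le\tau}\|^2=O(k^2e^\tau/m)\to0$.

For $D$, we have $q_n\to\Lambda(1-3\eta)^{1-\kappa}$, so (4) proves admissibility for small $\eta$.

For $V$, we have $p_n\to p=\Lambda(1-\eta)^{-2\kappa}$. The event that no pulse has $S>s^*$ has probability $(1-p_n/m)^m\to e^{-p}$. Given this event, the blocks are again i.i.d., with a pulse probability at most $\alpha$ and with $S$ conditioned on $S\le s^*$. The two estimates above remain valid for this conditional law, and its $p_n$ is zero. By (3) and (A2), its variational distance from noise vanishes. Hence $\limsup\mathbb V\le1-e^{-p}<\delta$ for small $\eta$.

Lemma IV.1 achieves $kJ(a)$ to first order. Optimizing over $a$ and letting $\Lambda\uparrow\Lambda_\star$ completes the proof.

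### B. Converse proof

Step one turns covertness into constraints on the block energies. Step two constructs a single detector that is optimal for Theorem III.1. Step three solves the constraints for heavy tails. We may assume that $M_n\to\infty$.

#### 1) Step one: a general converse

Call $h:[0,\infty)\to\mathbb R$ a *test function* if it is Lipschitz, $\operatorname{Var}_{Q_0}h=T$, and $h(z)-\eta_0z$ is nondecreasing for some $\eta_0>0$. Put $\Delta_h(x)=Q_xh-Q_0h$, so that $\Delta_h(x)\ge\eta_0x$. The function $h(z)=z$ is a test function, with $\Delta_h(x)=x$.

**Lemma IV.3.** *Fix a test function $h$ and $\epsilon\in(0,\frac14)$, and let $\tau=(1+\epsilon)\ell$. For every admissible sequence there are finite measures $\mu_n$ on $[0,\infty)$ such that, for large $n$, $\int J\,d\mu_n\ge(1-\epsilon)\log M_n$ and the following holds.*

1. *For the metric $D$, $\int\Delta_h\,d\mu_n\le(d_D+o(1))\sqrt n$ and*
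$$\frac1{2n}\Big(\int x\,d\mu_n\Big)^2+(1-\epsilon)\int Q_x(Z-\tau)_+\,d\mu_n\le\delta+o(1). \tag{8}$$
2. *For the metric $V$, fix $d\in(0,\infty]$ and $\Lambda<\infty$ with $\Phi(-d/2)+\max\{\Phi(-d/2),e^{-\Lambda}\}<1-\delta$. Then $\mu_n$ can be chosen with*
$$\operatorname{supp}\mu_n\subset[0,\ell\log\ell],\qquad\int Q_x(Z>\tau)\,d\mu_n\le\Lambda,\qquad\int\Delta_h\,d\mu_n\le d\sqrt n. \tag{9}$$

In part 2, every $d>d_V$ is allowed if $\Lambda$ is large, and every $\Lambda>\Lambda_V$ is allowed if $d=\infty$.

*Proof.* Let $x_1,\dots,x_m$ be the energies of the transmitted codeword, and put $B=\sum_iJ(x_i)$. We first show that, for every $\epsilon'>0$, the event $\mathcal A=\{B\le(1-\epsilon')\log M_n\}$ has probability $p\to0$.

Given $\mathcal A$ and the key, the message is uniform on a subset. By Jensen's inequality, its conditional entropy is at least $\log M_n+\log p$. Its conditional mutual information with the receiver's output is at most $\mathbb E[B\mid\mathcal A]$. With $P_e$ the error probability, Fano's inequality gives
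$$\epsilon'\log M_n\le\log(2/p)+(P_e/p)\log M_n,$$
which forces $p\to0$.

*Part 1.* Let $\mu_n$ be the expected counting measure of the $x_i$. Then $\int J\,d\mu_n=\mathbb EB\ge(1-o(1))\log M_n$. Apply (A4) to $s\sum_ih(Z_i)$ with $s=d_D/\sqrt n$. Since $m\log Q_0e^{s(h-Q_0h)}\to d_D^2/2$, we obtain $s\int\Delta_h\,d\mu_n\le2\delta+o(1)$, which is the first assertion. In particular, $\mathcal E=\int x\,d\mu_n=O(\sqrt n)$.

Next take $s=\mathcal E/n$ and $f(z)=sz+(1-\epsilon)(z-\tau)_+$. Direct integration gives
$$Q_0e^f\le(1-s)^{-T}+O(\tau^{T-1}e^{-\tau}),\qquad\text{so that}\qquad m\log Q_0e^f\le ns+ns^2/2+o(1).$$
Since $\mathbb E\sum_iZ_i=n+\mathcal E$, applying (A4) to $\sum_if(Z_i)$ yields (8).

*Part 2.* Let the warden raise an alarm if
$$\max_iZ_i>\tau\qquad\text{or}\qquad\sum_i\big(h(Z_i)-Q_0h\big)>d\sqrt n/2 .$$
Its false alarm probability tends to $\Phi(-d/2)$. Consider a codeword whose counting measure violates (9). We bound its probability of being missed, uniformly over such codewords.

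If some $x_i>\ell\log\ell$, then $\mathbb P(U=0)=0$ implies that $Z_i>\tau$ with probability tending to one. If $\sum_iQ_{x_i}(Z>\tau)>\Lambda$, the miss probability is at most $e^{-\Lambda}$.

In the remaining case, all $x_i\le\ell\log\ell$ and $\Delta=\sum_i\Delta_h(x_i)>d\sqrt n$. Replacing $x_iU_i$ by $S_i=x_i\min(U_i,\ell)\le\ell^3$ lowers the statistic stochastically. With a fixed unit vector $\mathbf e$, put
$$\xi_i=h(\|\sqrt{S_i}\,\mathbf e+\mathbf N_i'\|^2)-h(\|\mathbf N_i'\|^2).$$
If $h$ is $K$-Lipschitz, Lemma B.1(a) and a direct calculation give
$$\mathbb E\xi_i\ge\Delta_h(x_i)-Kx_i\pi(\ell),\qquad\mathbb E\xi_i^2\le K^2\,\mathbb E(S_i^2+2S_i)\le3K^2\ell^3x_i .$$
We have $\sum_ix_i\le\Delta/\eta_0$ and $\pi(\ell)\to0$. By Chebyshev's inequality, $\sum_i\xi_i\ge(1-o(1))\Delta$ with probability tending to one. The central limit theorem for $\sum_ih(\|\mathbf N_i'\|^2)$ then bounds the miss probability by $\Phi(-d/2)+o(1)$.

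Suppose that, for infinitely many $n$, every codeword with $B\ge(1-\epsilon)\log M_n$ violated (9). These codewords carry probability $1-o(1)$, so the detector would give $\limsup\mathbb V>\delta$. Hence some such codeword satisfies (9), and we let $\mu_n$ be its counting measure. ∎

#### 2) Step two: the converse in Theorem III.1

**Lemma IV.4.** *For every $C'>C$ there is a test function $h$ such that $J(x)\le C'\Delta_h(x)$ for all $x\ge0$.*

*Proof.* Fix $C''\in(C,C')$ and $\eta>0$ with $(1+2\eta)C''\le C'$. We treat small, large and intermediate energies in turn.

By Lemma B.2, there is $x_0>0$ such that $J(x)\le C''\eta x$ for $x\le x_0$.

Choose $t>x_0$ so large that $f_1(z)=(2\theta/C'')(z-t)_+$ has variance at most $\eta^2T$ under $Q_0$. Jensen's inequality gives $\Delta_{f_1}(x)\ge(2\theta/C'')(x-t)$. Hence $C''\Delta_{f_1}(x)\ge\theta x\ge J(x)$ for $x\ge2t$.

Let $\mathcal F$ be the convex set of bounded, nondecreasing Lipschitz functions with variance at most $T$. Let $\nu$ be a probability measure on $[x_0,2t]$, and put $g=\int(L_x-1)\,d\nu$. By Lemma B.1(a) and (c), $g+1$ is an everywhere convergent power series with positive coefficients. Thus $g_K=\min(g,K)$ is bounded, nondecreasing and Lipschitz. Since $g-g_K$ is also nondecreasing,
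$$\int\Delta_{g_K}\,d\nu=\operatorname{Cov}_{Q_0}(g,g_K)\ge\operatorname{Var}_{Q_0}g_K .$$
Rescale $g_K$ to have variance $T$ and let $K\to\infty$. By (2),
$$\sup_{f\in\mathcal F}\int\Delta_f\,d\nu\ge\sigma(\nu),$$
whether or not $\sigma(\nu)$ is finite.

Consequently $\sup_{f\in\mathcal F}\int(C''\Delta_f-J)\,d\nu>0$ for every $\nu$. The integral is affine in each argument and weakly continuous in $\nu$, which ranges over a compact convex set. The minimax theorem (A6) provides one $f\in\mathcal F$ with $C''\Delta_f\ge J$ on $[x_0,2t]$.

Put $h_0(z)=f(z)+\eta z+f_1(z)$. All three terms are nondecreasing, so each has a nonnegative $\Delta$, and $C''\Delta_{h_0}\ge J$ everywhere. The standard deviation of $h_0$ is at most $(1+2\eta)\sqrt T$. Rescaling $h_0$ to have variance $T$ proves the lemma. ∎

Apply Lemma IV.3 with this $h$. For any $d>d_\star$ and large $n$,
$$(1-\epsilon)\log M_n\le\int J\,d\mu_n\le C'\int\Delta_h\,d\mu_n\le C'd\sqrt n .$$
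Letting $C'\downarrow C$, $d\downarrow d_\star$ and $\epsilon\downarrow0$ completes the proof of Theorem III.1.

#### 3) Step three: the converses in Theorems III.2 and III.3

Apply Lemma IV.3 with $h(z)=z$. Let $c_n(x)=Q_x(Z-\tau)_+$ for the metric $D$ and $c_n(x)=Q_x(Z>\tau)$ for the metric $V$. In both cases $\int c_n\,d\mu_n=O(1)$. With $\tau'=(1+\epsilon)^2\ell$, for large $n$ and all $x>0$,
$$c_n(x)\ge(1-3\epsilon)\,x\,\psi(\tau'/x). \tag{10}$$
For $D$, this follows from Jensen's inequality, which gives $c_n(x)\ge\mathbb E(xU-\tau)_+=x\pi(\tau/x)$. For $V$, a signal energy above $\tau'$ produces $Z>\tau$ with probability tending to one. Hence $c_n(x)\ge(1-o(1))\bar F(\tau'/x)$ uniformly in $x$, which implies (10).

Fix a large $t_0$ and consider the energies $x>\tau'/t_0$. For $D$, they satisfy $c_n(x)\ge x\pi(t_0)$. For $V$, they satisfy $c_n(x)\ge\bar F(t_0)/2$, and $\mu_n$ is supported below $\ell\log\ell$. Since $J(x)\le\theta x$, they contribute $O(1)$ to $\int J\,d\mu_n$ for $D$, and $O(\ell\log\ell)$ for $V$. This is negligible in both theorems, and we discard these energies.

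*Theorem III.3.* If $t_0$ is large enough, (10) and the power-law tail give $c_n(x)\ge(1-O(\epsilon))x^\kappa\psi(\ell)$. Therefore
$$J(x)\le(1+O(\epsilon))\,\Xi\,c_n(x)/\psi(\ell).$$
Integrate against $\mu_n$, using (8) for $D$ and (9) with $d=\infty$ for $V$. Letting $\epsilon\downarrow0$ and $\Lambda\downarrow\Lambda_V$ gives the bound $\Lambda_\star\Xi/\psi(\ell)$, as required.

*Theorem III.2.* Fix $d>d_\star$ and a large $u_1$, and write $x=ub_n$. For $u>u_1$, (10) and Lemma C.1(b) give $c_n(x)\ge c\,xu^{\kappa'-1}/\sqrt n$ with $\kappa'>2$. Since $J(x)=O(x^2)$,
$$J(x)=O(u_1^{2-\kappa'})\sqrt n\,b_n\,c_n(x).$$
For $u\le u_1$, Lemma B.2 gives $J(x)\sim\theta^2x^2/2$ uniformly.

Let $\omega_n$ be the image of the measure $n^{-1/2}x\,\mu_n(dx)$ under $x\mapsto u$, restricted to $(0,u_1]$. Its mass $d_n$ is at most $d$ for large $n$, and
$$\frac{(1-\epsilon)\log M_n}{\sqrt n\,b_n}\le\frac{\theta^2}{2}\int u\,d\omega_n+O(u_1^{2-\kappa'})+o(1). \tag{11}$$
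This already proves the upper bound for $V$ in part 2.

For $D$ in part 2, combine (8), (10) and Lemma C.1(a):
$$\tfrac12d_n^2+(1-O(\epsilon))\int u^{\kappa-1}\,d\omega_n\le\delta+o(1).$$
Put $\bar u=d_n^{-1}\int u\,d\omega_n$. By Jensen's inequality, the integral above is at least $d_n\bar u^{\kappa-1}$. Hence $\int u\,d\omega_n=d_n\bar u\le K_\kappa(\delta)+O(\epsilon)+o(1)$. Letting $u_1\to\infty$ and $\epsilon\downarrow0$ in (11) proves part 2.

For part 1, fix $u_0>\gamma_\beta$. We claim that $\omega_n((u_0,u_1])\to0$ if $\epsilon$ is small. Since $\int c_n\,d\mu_n=O(1)$, it suffices to show that $\sqrt n\,c_n(x)/x\to\infty$ uniformly on this range.

If $\beta=0$, this follows from (10) and Lemma C.1(a) once $(1+\epsilon)^2<u_0$.

If $\beta>0$, the definition of $\gamma_\beta$ provides $w\in(0,1]$ with $E_{u_0}(w)<\frac12$. Here the noise helps the warden. Suppose that $xU>w^2\ell$ and that the real noise component along the signal exceeds $\sqrt{\tau+1}-w\sqrt\ell$. Then $Z>\tau+1$. By Lemma C.1(c) and (d), for $x\ge u_0b_n$ and small $\epsilon$,
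$$c_n(x)\ge Q_x(Z>\tau+1)\ge n^{-\frac12(w^2/u_0)^\beta-(\sqrt{1+\epsilon}-w)^2+o(1)}\ge n^{-1/2+c}.$$
Since $x\le u_1b_n\to0$, the claim follows.

Thus $\int u\,d\omega_n\le u_0d+o(1)$. In (11), let $u_1\to\infty$, then $\epsilon\downarrow0$, $u_0\downarrow\gamma_\beta$ and $d\downarrow d_\star$. This completes the proof of Theorem III.2. ∎

## V. Conclusion

Over non-coherent channels, the tail of the warden's fading determines the order of the covert throughput. Sub-Gaussian tails give the square root law, with the constant in Theorem III.1, and every heavier tail gives strictly less. For regular tails, the warden needs only an energy detector and a peak detector to enforce the resulting limit.

Some questions remain open. For $2<\kappa<\infty$ under variational distance, we have determined the order but not the constant. For irregular heavy tails, we have shown only that the throughput is $o(\sqrt n)$. We have not optimized the key length, and coherence times that grow with $n$ are not covered.

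## Appendix A: Standard Results

In (A1)–(A3), let $Q$ have density $1+v$ with respect to $Q_0$.

**(A1)** With $\varphi(v)=(1+v)\log(1+v)-v$, we have $\mathbb D(Q\|Q_0)=Q_0\varphi(v)$. For $v\ge-\alpha$, $\varphi(v)\le v^2/(2(1-\alpha))$. For $v\ge0$, $\varphi(v)\le v\log(1+v)$.

**(A2)** The Hellinger bound gives $\mathbb V(Q^{\otimes m},Q_0^{\otimes m})^2\le mQ_0(\sqrt{1+v}-1)^2\le mQ_0\min(v^2,|v|)$.

**(A3)** Let $v$ depend on $m$. Suppose there are sets $A_m$ with $\sqrt m\,v\mathbf 1_{A_m}\to g$ in $L^2(Q_0)$ and $mQ_0[|v|;A_m^c]\to0$. Then
$$\mathbb V(Q^{\otimes m},Q_0^{\otimes m})\to2\Phi(\|g\|/2)-1 .$$
Indeed, the hypotheses imply $\sqrt m(\sqrt{1+v}-1)\to g/2$ in $L^2(Q_0)$. By [15, Lemma 25.14], the log-likelihood ratio $\Lambda_m$ then converges in law to $\mathcal N(-\|g\|^2/2,\|g\|^2)$ under $Q_0^{\otimes m}$. The distance is the expectation of the bounded function $(1-e^{\Lambda_m})_+$.

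**(A4)** (Donsker–Varadhan.) If $f$ is bounded below, then $Pf\le\mathbb D(P\|Q)+\log Qe^f$.

**(A5)** [16, Theorems 1.5.2 and 1.5.6]. If $R$ is regularly varying with index $\beta$, then $R(yt)/R(t)\to y^\beta$ locally uniformly in $y>0$. For $\beta<0$, the convergence is uniform on every $[y_0,\infty)$ with $y_0>0$. For $\beta'>\beta$, we have $R(yt)\ge\frac12y^{\beta'}R(t)$ whenever $y\le1$ and $yt$ is large enough.

**(A6)** [17]. Let $\mathcal P$ be compact and convex, and let $\mathcal F$ be convex. If $\Psi$ is affine in each argument and continuous in the first, then $\min_{\mathcal P}\sup_{\mathcal F}\Psi=\sup_{\mathcal F}\min_{\mathcal P}\Psi$.

## Appendix B: Auxiliary Results

**Lemma B.1.** *Let $e_1(z)=(z-T)/T$.*

*(a) We have $\lambda_s(z)=e^{-s}\sum_{j\ge0}\frac{(sz)^j}{j!(T)_j}$. The law $\Gamma_s$ is stochastically increasing in $s$ and has mean $T+s$. If $f$ is nondecreasing and $K$-Lipschitz, so is $s\mapsto\Gamma_sf$.*

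*(b) We have $Q_0(\lambda_s\lambda_{s'})=\sum_{j\ge0}\frac{(ss')^j}{j!(T)_j}$ and $\|\lambda_s-1-se_1\|\le s^2e^s$.*

*(c) We have $\lambda_s(z)\le\exp\big(z-(\sqrt z-\sqrt s)^2\big)$.*

*(d) We have $\|\lambda_s\mathbf 1_{Z\le\tau}\|\le e^{\rho_\tau(s)}$, where*
$$\rho_\tau(s)=\begin{cases}s,&s\le\tau/4,\\ \tau/2-(\sqrt\tau-\sqrt s)_+^2,&s\ge\tau/4.\end{cases}$$
*The function $\rho_\tau(s)=\tau\rho_1(s/\tau)$ is nondecreasing in both arguments and is at most $\min(s,\tau/2)$.*

*Proof.* The law $\Gamma_s$ is a Poisson($s$) mixture of gamma laws of shapes $T+j$. This gives the formula, the monotonicity and the mean in (a). A monotone coupling gives the Lipschitz property.

With $\mathbf w$ uniform on the sphere of radius $\sqrt s$, we also have
$$\lambda_s(\|\mathbf z\|^2)=\mathbb E\exp\big(2\operatorname{Re}\langle\mathbf w,\mathbf z\rangle-s\big).$$
Part (c) follows by the Cauchy–Schwarz inequality. Gaussian integration gives $Q_0(\lambda_s\lambda_{s'})=\mathbb Ee^{2\operatorname{Re}\langle\mathbf w,\mathbf w'\rangle}=e^s\lambda_s(s')$. Since $Q_0(\lambda_se_1)=s/T$ and $\|e_1\|^2=1/T$,
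$$\|\lambda_s-1-se_1\|^2=\sum_{j\ge2}\frac{s^{2j}}{j!(T)_j}\le\Big(\sum_{j\ge2}\frac{s^j}{j!}\Big)^2,$$
which proves (b). For fixed $\mathbf w$, a change of measure gives
$$\mathbb E\big[e^{4\operatorname{Re}\langle\mathbf w,\mathbf N\rangle-2s};\|\mathbf N\|^2\le\tau\big]=e^{2s}\,\mathbb P(\|2\mathbf w+\mathbf N\|^2\le\tau)\le e^{2s-(2\sqrt s-\sqrt\tau)_+^2}\le e^{2\rho_\tau(s)} .$$
Minkowski's inequality proves the bound in (d). The properties of $\rho_\tau$ follow by differentiation. ∎

The expansion in the next lemma is classical under stronger tail conditions [18]. We prove it because $H$ may itself be heavy-tailed.

**Lemma B.2.** *The function $J$ is continuous and satisfies $\theta x-\log(1+\theta x)\le J(x)\le\theta x$. As $x\to0$, $J(x)=o(x)$. If $\mathbb E|H|^4<\infty$, then $J(x)\sim\theta^2x^2/2$ as $x\to0$, and hence $J(x)=O(\min(x,x^2))$ on $(0,\infty)$.*

*Proof.* We have $J(x)=\theta x-\mathbb I(H;\sqrt xH+N)$. The mutual information is continuous in $x$ [19] and lies in $[0,\log(1+\theta x)]$. This proves the first assertions.

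Take $T=1$ and $S=x|H|^2$, and let $\mathbb E'$ denote expectation given $S\le1$. Put $L'=\mathbb E'\lambda_S$. Since $\mathbb E'S\le\theta x$ and $\mathbb E'S^2=o(x)$, Lemma B.1 gives
$$L'\ge1-\theta x,\qquad\|L'-1\|\le\mathbb E'S+3\,\mathbb E'S^2\le\theta x+o(x).$$
By convexity of relative entropy, (A1), and $\mathbb D(\Gamma_s\|\Gamma_0)\le s$,
$$J(x)\le(1+o(1))\,\theta^2x^2/2+\mathbb E[S;S>1].$$
The last term is always $o(x)$. It is at most $\mathbb E[S^2;S>1]$, which is $o(x^2)$ when $\mathbb E|H|^4<\infty$. ∎

## Appendix C: Tail Estimates

**Lemma C.1.** *Assume (T1) and (T2). For either metric, the following statements hold.*

*(a) If $\kappa<\infty$, then $\sqrt n\,\psi(t_n/u)\to u^{\kappa-1}$ uniformly for bounded $u>0$. If $\kappa=\infty$, the limit is zero for $u<1$, and it is infinite uniformly on compact subsets of $(1,\infty)$.*

*(b) There are $\kappa'>2$ and $t_0$ such that $\sqrt n\,\psi(t_n/u)\ge c\,u^{\kappa'-1}$ for $1\le u\le t_n/t_0$.*

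*(c) We have $b_n\to0$ and $t_n=n^{1/(2\kappa-2)+o(1)}$, with $1/\infty=0$.*

*(d) The function $-\log\tilde\pi$ is regularly varying with index $\beta$. For fixed $y>0$, both $\tilde\pi(yt_n)$ and $t_n\bar F(yt_n)$ equal $n^{-y^\beta/2+o(1)}$.*

*Proof.* Note that $t_n\to\infty$ and $\sqrt n\,\psi(t_n)=1$. Since $\pi(yt)=y\int_t^\infty\bar F(ys)\,ds$, property (T1) passes to both $\pi(t)$ and $t\bar F(t)$, with $\kappa-1$ in place of $\kappa$. This gives (a). Uniformity follows from (A5) if $\kappa<\infty$, and from the monotonicity of $\bar F$ and $\pi$ otherwise.

Fix $2<\kappa'<\kappa$. For $t\ge t_0$ we have $\bar F(2t)\le2^{-\kappa'}\bar F(t)$. Iterating,
$$\bar F(yt)\le(2/y)^{\kappa'}\bar F(t)\qquad(y\ge1,\ t\ge t_0).$$
This inequality and its integral prove (b). It also shows that $\pi(t)=O(t\bar F(t))$.

Let $R=-\log\bar F$. By (T1), $R(t)/\log t\to\kappa$. For every $\eta>0$,
$$\eta t\bar F((1+\eta)t)\le\pi(t)\le\tilde\pi(t)=\pi(t)+t\bar F(t)=O(t\bar F(t)).$$
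Use (T2) and let $\eta\downarrow0$. The negative logarithms of $t\bar F(t)$, $\pi(t)$ and $\tilde\pi(t)$ are then all asymptotic to $(1-1/\kappa)R(t)$. The definition of $t_n$ gives $(1-1/\kappa)R(t_n)\sim\ell/2$, and (d) follows. Finally, (c) follows from $R(t)/\log t\to\kappa$ and $R(t)=o(t)$. ∎

## References

[1] B. A. Bash, D. Goeckel and D. Towsley, "Limits of reliable communication with low probability of detection on AWGN channels," *IEEE J. Sel. Areas Commun.*, vol. 31, 2013.

[2] L. Wang, G. W. Wornell and L. Zheng, "Fundamental limits of communication with low probability of detection," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[3] M. R. Bloch, "Covert communication over noisy channels: A resolvability perspective," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[4] M. Tahmasbi and M. R. Bloch, "First and second order asymptotics in covert communication," arXiv:1703.01362.

[5] S.-Y. Wang and M. R. Bloch, "Covert MIMO communications under variational distance constraint," arXiv:2102.11336.

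[6] C. Bouette, L. Luzzi and L. Wang, "Covert communication over additive-noise channels," arXiv:2402.16475.

[7] M. Tahmasbi, A. Savard and M. R. Bloch, "Covert capacity of non-coherent Rayleigh-fading channels," *IEEE Trans. Inf. Theory*, vol. 66, pp. 1979–2005, 2020; arXiv:1810.07687.

[8] A. R. Ramtin, D. Goeckel and D. Towsley, "Fundamental scaling laws of covert communication in the presence of block fading," arXiv:2407.13898.

[9] C. Liu, J. Wang, Q. Zhang, J. Xu and L. Zhou, "Second-order asymptotics for covert communication over quasi-static multiple-antenna fading channels," arXiv:2603.29645.

[10] Yu. I. Ingster, "Some problems of hypothesis testing leading to infinitely divisible distributions," *Math. Methods Statist.*, vol. 6, 1997.

[11] D. Donoho and J. Jin, "Higher criticism for detecting sparse heterogeneous mixtures," *Ann. Statist.*, vol. 32, 2004.

[12] T. T. Cai and Y. Wu, "Optimal detection for sparse mixtures," arXiv:1211.2265.

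[13] X. Li and W. Fithian, "Optimality of the max test for detecting sparse signals with Gaussian or heavier tail," arXiv:2006.12489.

[14] S. Verdú, "Spectral efficiency in the wideband regime," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[15] A. W. van der Vaart, *Asymptotic Statistics*. Cambridge University Press, 1998.

[16] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*. Cambridge University Press, 1987.

[17] K. Fan, "Minimax theorems," *Proc. Natl. Acad. Sci. USA*, vol. 39, 1953.

[18] V. V. Prelov and S. Verdú, "Second-order asymptotics of mutual information," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[19] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.
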